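\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathop{\sf Aut}\nolimits}
\newcommand{\tr}{\mathop{\sf tr}\nolimits}
\newcommand{\Tr}{\mathop{\sf Tr}\nolimits}
\newcommand{\eu}{\mathop{\sf eu}\nolimits}
\newcommand{\coker}{\mathop{\rm coker}\nolimits}
\newcommand{\tors}{\mathop{\rm tors}\nolimits}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\mathbf{w}}

\begin{document}

\title[Regular coverings of seamed spaces]{Hurwitz numbers for regular
coverings of arbitrary seamed spaces and a characterization of
Cardy-Frobenius algebras of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeevski and Natanzon proved that Hurwitz numbers for regular coverings
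of surfaces by seamed surfaces form a Klein topological field theory
(KTFT). We remove the restriction on the base: Hurwitz numbers form a
topological field theory on all stratified polyhedra, of any dimension.
When the base is an arbitrary seamed surface we give a character formula
for them.

Our main result is a converse. A KTFT is a sum of Hurwitz theories, each
rescaled by an Euler characteristic factor, if and only if its
commutative algebra is semisimple and it extends to a homotopy invariant
theory on two-dimensional complexes with boundary. No positivity is
assumed. The extension determines the monodromy groups and their actions,
which the KTFT does not. An example shows that semisimplicity cannot be
omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the topological field theory formed by
Hurwitz numbers of regular coverings. We extend it from surfaces to
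arbitrary singular bases, and we show that the possibility of extending
it singles it out among semisimple Klein topological field theories.

Classical Hurwitz numbers count branched coverings of a closed oriented
surface, and they are the correlators of a closed topological field
theory \cite{D}. Alexeevski and Natanzon \cite{AN} allowed boundary and
non-orientability. They introduced Klein topological field theories
(KTFTs) and described them by Cardy-Frobenius algebras $A\oplus B$, where
the commutative algebra $A$ belongs to interior marked points and $B$ to
boundary ones.

In \cite{AN3} the same authors let the covering space be a seamed
surface, that is, a union of surfaces glued along a graph. A finite group
$G$ acts on it with generic stabilizer $K$, and the quotient is required
to be a surface. Their main theorem says that the resulting Hurwitz
numbers form a KTFT. Its algebra $H_{N:X}$ is built from the action of
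$N=N_G(K)/K$ on a set $X$ of subgroups containing $K$, and this gives a
formula for the numbers. Loktev and Natanzon \cite{LN} generalized these
algebras to real representations and decomposed them into simple ones.
For symmetric groups see also the recent work of Troost \cite{T}.

Natanzon treated two classes of singular bases, cyclic foams \cite{N1}
and brane complexes \cite{N2}. In both, the vertices carry a cyclic
order, and every division of the vertices compatible with this order must
be realized by a cut. Only these cuts are allowed to cross the seams. In
a brane complex, moreover, all closed strata are balls. For unramified
coverings, a field theory on all finite complexes is due to Quinn
\cite{Q1}.

We first remove the restrictions on the base, the cuts and the
stabilizers (Theorem \ref{tft}). The proof uses the counting method of
\cite{FQ,Q1}. We also extend the formula of \cite{AN3} to an arbitrary
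seamed surface as the base (Theorem \ref{formula}).

The principal question is then which KTFTs extend in this way. Theorem
\ref{main} and Corollary \ref{cor} give the following answer.
\textit{A KTFT is a sum of rescaled Hurwitz theories if and only if its
algebra $A$ is semisimple and it extends to a homotopy invariant theory
on two-dimensional complexes with boundary. Every such extension is
itself a sum of rescaled Hurwitz theories, for uniquely determined pairs
$(N,X)$.} Thus the group and its action, which are the input in
\cite{AN3}, are produced by the axioms. Without semisimplicity there are
other homotopy invariant theories (Theorem \ref{kummer}). We do not
classify those, and the converse is claimed only in dimension two.

Field theories on $2$-complexes were studied by Quinn \cite{Q1,Q2}, who
looked for theories vanishing on the sphere. The main step of our proof,
Lemma \ref{sphere}, excludes such vanishing in our setting. The
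commutative product on state spaces that we use appears in the work of
Freedman, Lov\'asz and Schrijver \cite{FLS} on reflection positive graph
parameters, which is the model for our converse. For $2$-complexes it
appears in the work of Khovanov, Krushkal and Nicholson \cite{KKN}. In
place of reflection positivity we use a known argument showing that
nilpotent elements have zero trace when dimensions grow at most
exponentially; see Etingof and Penneys \cite{EP} and Whistler \cite{W}.

In section \ref{s2} we define seamed spaces, their regular coverings and
Hurwitz numbers. In section \ref{s3} we construct the field theory.
Section \ref{s4} contains the converse and the non-semisimple example. In
section \ref{s5} we derive the formula for Hurwitz numbers.

\section{Regular coverings of seamed spaces}\label{s2}

\subsection{Seamed spaces}

All polyhedra are compact, and $\eu$ denotes the Euler characteristic. A
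\textit{filtered polyhedron} is a polyhedron $P$ with closed subpolyhedra
$P=P_0\supset P_1\supset\dots$, almost all empty. The set
$P_i\setminus P_{i+1}$ is the \textit{$i$-th stratum}; it need not be a
manifold. Subpolyhedra and products with a segment inherit the
filtration, and collars are assumed to respect it.

Let $E$ be a filtered polyhedron with finitely many disjoint connected
collared subpolyhedra $\sigma_q$. Attaching a cone with apex $q$ to each
$\sigma_q$, we obtain a \textit{seamed space} $\Omega$ with
\textit{exterior} $E$, \textit{marked points} $q$ and \textit{links}
$\sigma_q$. We fix a model for each isomorphism type of link. An
identification of each link with its model is part of the structure; it
plays the role of the local orientation in \cite{AN3}.

A surface is a seamed space in which $E_1$ is the part of the boundary
lying in $E$. For a seamed surface in the sense of \cite{AN3} we mark all
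vertices of the seam graph $\Delta$ and put $E_1=\Delta\cap E$. A brane
complex of \cite{N2} is filtered by its skeleta.

A \textit{cut} is a connected subpolyhedron $\sigma\subset E$, disjoint
from the links, with an open neighborhood $\sigma\times(-1,1)$. It need
not separate $E$. Cutting along it gives a polyhedron $E_\#$ with two
additional links $\sigma_+,\sigma_-$, and hence a seamed space
$\Omega_\#$. Both new links are identified with their model through one,
arbitrarily chosen, identification for $\sigma$.

\subsection{Regular coverings}

Let $G$ be a finite group. A \textit{$G$-covering} of a filtered
polyhedron $P$ is a compact Hausdorff $G$-space $T$ with a map $f:T\to P$
that induces a homeomorphism $T/G\to P$ and is an unramified covering
over each stratum. Isomorphisms are equivariant homeomorphisms over $P$.
A $G$-covering of a seamed space is a $G$-covering of its exterior,
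completed by a cone over each connected component of each
$f^{-1}(\sigma_q)$. The completion is canonical, so we always work over
the exterior. Over a surface we get exactly the local models of
\cite[section 2.3]{AN3}.

Decompose $P$ into convex cells so that all $P_i$ are subcomplexes. We
say that a cell lies in a stratum if its interior does. We need the
following standard description of an action with a given quotient.

\begin{lemma}\label{cells}
The groupoid of $G$-coverings of $P$ is equivalent to the groupoid of the
following data: a transitive $G$-set $O_\tau$ for each cell $\tau$, and a
$G$-map $O_\tau\to O_{\tau'}$ for each face $\tau'\subset\tau$. The maps
are compatible with composition, and are bijective when $\tau$ and
$\tau'$ lie in one stratum.
\end{lemma}

\begin{proof}
Let $O_\tau$ be the set of continuous sections of $f$ over the open cell
$\tau^\circ$. It is a transitive $G$-set. Given $y\in\partial\tau$,
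choose disjoint neighborhoods of the points of $f^{-1}(y)$. Since $f$ is
closed, their union contains the preimage of a neighborhood $U$ of $y$,
and we may take $U\cap\tau^\circ$ convex. A section maps this connected
set into one of the chosen neighborhoods. Thus every section extends
continuously to $\tau$, and restriction to faces defines the maps
$O_\tau\to O_{\tau'}$. They are surjective. Within a stratum the size of
the fiber is locally constant, so there they are bijective.

The space glued from the sets $O_\tau\times\tau$ is compact and maps
continuously and bijectively onto $T$, so it is $T$. Conversely, any data
as in the lemma can be glued in this way. The result is a trivial
covering over the intersection of the open star of a cell with the
stratum of that cell.
\end{proof}

In particular, there are finitely many coverings up to isomorphism, and
their automorphism groups are finite. Applied to product cells, the lemma
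shows that restriction from $\sigma\times[0,1]$ to either end is an
equivalence of groupoids of coverings.

One may prescribe the stabilizers. Let $K\subset G$ be a subgroup. We
identify $N=N_G(K)/K$ with $\Aut_G(G/K)$, an element $n$ acting by
$gK\mapsto gn^{-1}K$. Let $X$ be a set of subgroups containing $K$,
invariant under conjugation by $N$. A covering has \textit{type $(K,X)$}
if $O_\tau\cong G/K$ on the $0$-th stratum, and every map
$O_\tau\to O_{\tau'}$ from the $0$-th stratum to the first is isomorphic
to a projection $G/K\to G/S$ with $S\in X$. This condition is unaffected
by subdivision, by multiplication by a segment and by cutting. The
coverings of \cite{AN3} are the coverings of type $(K,X)$ of surfaces,
where $\bigcap_g gKg^{-1}=1$. There $X$ consists of all subgroups
containing $K$ or, as in \cite[section 5.2]{AN3}, of an invariant set of
them.

\subsection{Local invariants and Hurwitz numbers}

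Consider either all $G$-coverings or those of a fixed type. For a link
$\sigma$, let $\mathcal B_\sigma$ be the set of isomorphism classes of
its coverings and $B_\sigma$ the space of complex functions on
$\mathcal B_\sigma$. We identify $\beta\in\mathcal B_\sigma$ with its
indicator function. The \textit{local invariant} of a covering $f$ at $q$
is the class $f_q$ of its restriction to $\sigma_q$. Put
\[
\HH_\Omega(\otimes_q b_q)=\sum_{[f]}\frac1{|\Aut f|}\prod_q b_q(f_q),
\qquad b_q\in B_{\sigma_q}.
\]
For $b_q=\beta_q\in\mathcal B_{\sigma_q}$ this is the \textit{Hurwitz
number} with local invariants $\beta_q$.

\begin{lemma}\label{cut}
For any cut $\sigma$ and any $b\in\otimes_qB_{\sigma_q}$,
\[
\HH_\Omega(b)=\sum_{\beta\in\mathcal B_\sigma}|\Aut\beta|\,
\HH_{\Omega_\#}(b\otimes\beta\otimes\beta).
\]
\end{lemma}

\begin{proof}
Make $\sigma$ a subcomplex. By Lemma \ref{cells}, a covering $f$ of $E$
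amounts to a covering $f'$ of $E_\#$ and an element of the set $I(f')$ of
isomorphisms between its restrictions to $\sigma_+$ and $\sigma_-$. The
orbits of $\Aut f'$ on $I(f')$ are the classes $[f]$ that give $[f']$,
and the stabilizers are the groups $\Aut f$. So these classes have total
weight $|I(f')|/|\Aut f'|$. Finally, $|I(f')|=|\Aut\beta|$ if both
restrictions have class $\beta$, and $I(f')$ is empty if their classes
differ.
\end{proof}

\section{Topological field theory for $G$-coverings of seamed spaces}
\label{s3}

\subsection{Topological field theory}

Consider a class of seamed spaces that is closed under cuts and disjoint
unions and contains, for each of its links $\sigma$, the space with
exterior $\sigma\times[0,1]$ and two marked points. A \textit{topological
field theory} on this class consists of finite-dimensional complex vector
spaces $B_\sigma$ and linear forms
$\Phi_\Omega:\otimes_qB_{\sigma_q}\to\CC$ satisfying four axioms.

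$1^\circ$ \textit{Topological invariance.} The forms are invariant under
isomorphisms of seamed spaces.

$2^\circ$ \textit{Nondegeneracy.} The symmetric form $(b,b')$ on
$B_\sigma$ given by the exterior $\sigma\times[0,1]$ is nondegenerate. We
write $b_i$, $b^i$ for dual bases.

$3^\circ$ \textit{Cut invariance.}
$\Phi_\Omega(b)=\sum_i\Phi_{\Omega_\#}(b\otimes b_i\otimes b^i)$ for
every cut.

$4^\circ$ \textit{Multiplicativity.}
$\Phi_{\Omega\sqcup\Omega'}=\Phi_\Omega\otimes\Phi_{\Omega'}$ and
$\Phi_\emptyset=1$.

A KTFT has three more operations: reversing a local orientation, marking
a point, and cutting along a one-sided contour. They are covered by
$3^\circ$, applied to a cut parallel to a link, a cut around a point, and
the boundary of a M\"obius band.

\begin{theorem}\label{tft}
Hurwitz numbers of $G$-coverings form a topological field theory on the
class of all seamed spaces. So do Hurwitz numbers of coverings of any
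type $(K,X)$.
\end{theorem}

\begin{proof}
Axioms $1^\circ$ and $4^\circ$ hold by definition. Coverings of
$\sigma\times[0,1]$ are equivalent to coverings of $\sigma$. Hence the
basis $\mathcal B_\sigma$ is orthogonal and
$(\beta,\beta)=1/|\Aut\beta|$. This gives $2^\circ$, and Lemma \ref{cut}
gives $3^\circ$.
\end{proof}

\subsection{Bordered complexes and homotopy invariance}

A \textit{bordered complex} is a seamed space with $\dim E\le2$ and
$E_2=\emptyset$ whose \textit{boundary} $D=E_1$ is locally collared. That
is, each point of $D$ has a neighborhood $U\times[0,1)$ in $E$ meeting
$D$ in $U\times0$. Thus $D$ is a graph. A link is a connected graph with
a set of distinguished univalent vertices, its \textit{ends}, where it
meets $D$. The class of bordered complexes is closed under cuts and
contains all surfaces. Seams are arbitrary, but, as in \cite{AN3}, the
coverings are singular only over the boundary and the marked points.

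Write $Y=D\cup\bigcup_q\sigma_q$. A \textit{homotopy theory} is a
topological field theory on bordered complexes satisfying one more axiom.

$5^\circ$ \textit{Homotopy invariance.} Let $\Omega$ and $\Omega'$ have
the same links. Let $c:Y\to Y'$ be the identity on the links and map $D$
onto $D'$ with connected fibers. If there is a homotopy equivalence
$\psi:E\to E'$ with $\psi|_Y$ homotopic to $c$ in $E'$, then
$\Phi_\Omega=\Phi_{\Omega'}$.

\begin{lemma}\label{bundles}
On bordered complexes, Hurwitz numbers of type $(K,X)$ form a homotopy
theory $\HH^{N:X}$ that depends only on the group $N$ and the $N$-set
$X$. Every finite group $N$ with a finite $N$-set $X$ arises from some
$G\supset K$ with $\bigcap_g gKg^{-1}=1$.
\end{lemma}

\begin{proof}
Over $E\setminus D$ a covering is a bundle with fiber $G/K$ and structure
group $N$. Because of the collars this bundle extends uniquely over $E$.
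The fiber of the covering over a point of $D$ is a quotient $G/S$ of the
fiber of the extended bundle, and the quotient is locally constant along
$D$. So a covering is the same as a principal $N$-bundle over $E$ with a
section over $D$ of the associated bundle with fiber $X$.

In the situation of $5^\circ$, pulling back by $\psi$ is an equivalence
on bundles. The homotopy identifies the pullbacks by $\psi|_Y$ and by
$c$. Sections over $D$ descend uniquely to $D'$, since $D\to D'$ is a
quotient map with connected fibers. We obtain an equivalence of groupoids
of coverings that preserves local invariants.

Given $N$ and $X$, let $M\subset S_3$ have order two. Put
$G=S_3^X\rtimes N$ and $K=M^X$. The subgroup $M$ is its own normalizer
and its conjugates intersect trivially. Hence $N_G(K)=K\rtimes N$ and
$\bigcap_g gKg^{-1}=1$. For $x\in X$, replace the $x$-th factor of $K$ by
$S_3$. These subgroups form an $N$-set isomorphic to $X$.
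\end{proof}

Two operations produce further homotopy theories. For $\lambda\ne0$ the
\textit{rescaled} theory $\lambda^{\eu}\Phi$ has the forms
$\lambda^{\eu(E)}\Phi_\Omega$. It satisfies $3^\circ$ because
$\eu(E_\#)=\eu(E)+\eu(\sigma)$. The \textit{sum} of theories $\Phi^i$ has
the spaces $\oplus_iB^i_\sigma$. On a connected $\Omega$ its form is
$\sum_i\Phi^i_\Omega$, where the $i$-th term is evaluated on the $i$-th
components of the arguments. It is extended to all $\Omega$ by $4^\circ$.

\section{Characterization of the theories associated with actions of
groups}\label{s4}

\subsection{The converse theorem}

For a homotopy theory, let $A$ be the space of the circle, with the usual
multiplication defined by the sphere with three marked points. Let $R_0$
be the space of the one-point link, with the multiplication defined by a
tripod with three marked tips. Both algebras are commutative. An
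isomorphism of theories is a family of isomorphisms of the spaces
$B_\sigma$ preserving all forms $\Phi_\Omega$.

\begin{theorem}\label{main}
For a homotopy theory $\Phi$ the following are equivalent:

(a) the algebra $A$ is semisimple;

(b) the algebra $R_0$ is semisimple;

(c) $\Phi$ is isomorphic to a finite sum
$\bigoplus_i\lambda_i^{\eu}\HH^{N_i:X_i}$.

The triples $(\lambda_i,N_i,X_i)$ are then determined by $\Phi$ up to
order and isomorphism.
\end{theorem}

The proof occupies sections \ref{calc}--\ref{recon}. Condition (a)
involves only surfaces, so the theorem and Lemma \ref{bundles} give the
following.

\begin{corollary}\label{cor}
A KTFT is isomorphic to a sum of rescaled KTFTs of regular coverings of
surfaces by seamed surfaces, of some types $(K_i,X_i)$, if and only if
its algebra $A$ is semisimple and it is the restriction to surfaces of a
homotopy theory.
\end{corollary}

\begin{example}
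Among the simple Cardy-Frobenius algebras of \cite[section 4.2]{AN3},
only $H^+_{(n,\mu)}$ extends. It is obtained from $N=1$, $|X|=n$,
$\lambda=\mu$. For $H^-_{(2m,\mu)}$ we have $\dim A=1$, which would force
$N=1$, and then the involution of $B$ would be the transposition. For
$H^0_{(2n,\mu)}$ we have $\dim A=2$, which would force $|N_i|\le2$, and
then the involution of $A$ would be trivial.
\end{example}

\begin{example}
Let $N$ be $\mathbb Z_9$ or $\mathbb Z_3^2$, acting on $X=N$ by
translations. Each group has one real character and four conjugate pairs,
all of degree and multiplicity one, so the two KTFTs are isomorphic.
Their extensions are not. On a disc attached to a circle by a map of
degree three, they take the values $1/3$ and $1$.
\end{example}

\subsection{Formal integrals}\label{calc}

Let $\sigma_{n,k}$ be the graph with one central vertex, $n$ loops, and
$k$ legs whose tips are its ends. We take these graphs as models and put
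$R_{n,k}=B_{\sigma_{n,k}}$, $R_n=R_{n,0}$. In the theory $\HH^{N:X}$ this
is the space of $N$-invariant functions on $N^n\times X^k$. We show that
in any homotopy theory its elements can be handled as if they were
functions.

We use \textit{group variables} $x,y,g,\dots$ and \textit{point
variables} $u,u',\dots$. A \textit{word} is an element of the free group
on the group variables. A \textit{term} is an expression $t=wu$, where
$w$ is a word. A word $v$ acts on a tuple
$\w=(w_1,\dots,w_n;t_1,\dots,t_k)$ by $v\w=(vw_jv^{-1};vt_j)$. A
\textit{diagram} $\Gamma$ is a finite set of variables together with a
commutative product of factors in these variables, of three kinds:
\[
\delta(w),\qquad \varepsilon(t,t'),\qquad a(\w)\ \text{ with }a\in R_{n,k}.
\]
We write $\delta(w,w')=\delta(ww'^{-1})$ and
$\delta(\w,\w')=\prod_j\delta(w_j,w'_j)\prod_j\varepsilon(t_j,t'_j)$.

A diagram defines a bordered complex. Let $P$ be the complex with one
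vertex, a loop for each group variable, and a $2$-cell attached along $w$
for each factor $\delta(w)$. Build a graph $Y$ and a map $Y\to P$ as
follows.
\begin{itemize}
\item Each point variable gives a vertex.
\item A factor $\varepsilon(wu,w'u')$ gives an edge from $u$ to $u'$,
mapped to $w^{-1}w'$.
\item A factor $a(\w)$ gives a copy of $\sigma_{n,k}$. Its $j$-th loop is
mapped to $w_j$. If $t_j=vu$, its $j$-th leg, directed from the center,
is mapped to $v$, and the tip is joined to $u$ by an extra edge mapped to
the vertex of $P$.
\end{itemize}
The exterior is the simplicial mapping cylinder of $Y\to P$. The links
are the copies of $\sigma_{n,k}$. The boundary $D$ consists of the point
variables and the remaining edges of $Y$. Denote by
$\langle\Gamma\rangle$ the value of $\Phi$ on this complex, with the
vectors $a$ at the marked points.

Every connected bordered complex whose links are of the form
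$\sigma_{n,k}$ has the same correlators as some diagram. Indeed, collapse
a maximal tree in its exterior to get $P$, and take the vertices of $D$
as point variables and the edges of $D$ as factors $\varepsilon$. Then
apply $5^\circ$, with $c$ contracting the extra edges.

\begin{lemma}\label{rules}
The value of a diagram is not changed by the following moves.

(1) The replacements $\delta(w)=\delta(w^{-1})=\delta(vwv^{-1})$,
$a(\w)=a(v\w)$,
$\varepsilon(t,t')=\varepsilon(t',t)=\varepsilon(vt,vt')$ and
$\varepsilon(t,t)=1$.

(2) Given a factor $\delta(w)$, changing a word in another factor modulo
the normal closure of $w$. Given a factor $\varepsilon(t,t')$, replacing
a term $vt$ in another factor by $vt'$.

(3) Deleting a variable $x$ together with a factor $\delta(x,w)$, or a
variable $u$ together with a factor $\varepsilon(u,t)$, if this is its
only occurrence.

Moreover, if $\Gamma$ and $\Gamma'$ have no common variables and $g$ is a
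new variable, then
\begin{align}
\sum_i\langle\Gamma\,b_i(\w)\rangle\langle\Gamma'\,b^i(\w')\rangle
&=\langle\Gamma\,\Gamma'\,\delta(\w,\w')\rangle,\label{glue1}\\
\sum_i\langle\Gamma\,b_i(\w)\,b^i(\w')\rangle
&=\langle\Gamma\,\delta(\w,g\w')\rangle.\label{glue2}
\end{align}
\end{lemma}

\begin{proof}
All the moves are instances of $5^\circ$. Those in (1) and the first move
in (2) reorient a cell, change an attaching map or the map $Y\to P$ by a
homotopy, or contract a loop of $D$ that is mapped to a point. The second
move in (2) slides the end of an edge of $D$ along the edge
$\varepsilon(t,t')$. To obtain it, attach that end to the midpoint of
$\varepsilon(t,t')$. Contracting one half or the other gives the two
diagrams. The moves in (3) collapse a $2$-cell of $P$ from a free edge,
or a pendant edge of $D$.

By $3^\circ$ and $4^\circ$, the left sides of \eqref{glue1} and
\eqref{glue2} are the values of the complexes obtained by identifying the
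two links. Up to homotopy this attaches a cylinder
$\sigma_{n,k}\times[0,1]$. The cylinder over the center is a new edge
$g$. The cylinder over the $j$-th loop is a $2$-cell
$\delta(w_j,gw'_jg^{-1})$. If $t_j=vu$ and $t'_j=v'u'$, the two extra
edges form a path in $D$ from $u$ to $u'$. The cylinder over the $j$-th
leg collapses and carries this path to $v^{-1}gv'$. So the path is the
edge $\varepsilon(t_j,gt'_j)$. This proves \eqref{glue2}. In
\eqref{glue1} the edge $g$ joins two different vertices, and we contract
it.
\end{proof}

Divide the variables of $\Gamma$ into a list $z$ of $n$ group variables
and $k$ point variables, and the rest, $z'$. Define
$\int\Gamma\,dz'\in R_{n,k}$ by
\[
\Bigl(\int\Gamma\,dz',\,b\Bigr)=\langle\Gamma\,b(z)\rangle
\qquad\text{for all }b\in R_{n,k}.
\]
We omit the integral sign when $z'$ is empty. By $5^\circ$ we have
$\langle a(z)b(z)\rangle=(a,b)$, so the diagram $a(z)$ defines the
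element $a$. If $a=\int\Gamma\,dz'$, then \eqref{glue1} and moves (2),
(3) give
\[
\langle\Gamma'\,a(\w)\rangle=\langle\Gamma'\,\Gamma\,\delta(z,\w)\rangle
=\langle\Gamma'\cdot\Gamma|_{z=\w}\rangle .
\]
In words, a factor $a(\w)$ can always be replaced by the diagram defining
$a$, with $\w$ substituted for $z$ and with fresh variables $z'$.

This gives the usual rules of calculation, because in each of them both
sides expand to the same diagram. The product $a(z)b(z)$ makes $R_{n,k}$
a commutative associative $R_0$-algebra, whose unit is the diagram with
no factors. Substitutions $a\mapsto a(\w)$ are unital homomorphisms.
Integrations can be made in any order. They commute with substitution in
the other variables, and with multiplication by elements that do not
involve the variable of integration. The moves of Lemma \ref{rules}
become identities, such as $\int\delta(x,w)a(x)\,dx=a(w)$. Finally, let
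$\tr a=\sum_i(ab_i,b^i)$ be the trace of multiplication by $a$ on
$R_{n,k}$. By \eqref{glue2},
\begin{equation}\label{tr0}
\tr a=\langle a(z)\,\delta(z,gz)\rangle .
\end{equation}

Two implications of Theorem \ref{main} are now short. The algebra $A$ is
$R_1$ with the convolution $\int a(y)b(y^{-1}x)\,dy$. The map
$r\mapsto r\delta(x)$ is a homomorphism $R_0\to A$, and it is injective
since $\int r\delta(x)\,dx=r$. So (a) implies (b). In case (c) the
algebra $A$ is isomorphic to the sum of the centers of the algebras
$\CC[N_i]$. So (c) implies (a).

\subsection{The value of the sphere}

Assume (b). Fix a primitive idempotent $p\in R_0$. Until the end of
Lemma \ref{functions} we write $R_{n,k}$ for $pR_{n,k}$ and multiply all
diagrams by $p$. Then $R_0=\CC$, and an integral over all variables is a
number. We have $\langle p\Gamma\rangle=\kappa\int\Gamma$ with
$\kappa=\langle p\rangle$. The form $\int ab\,dz$ on $R_{n,k}$ is
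nondegenerate, since summands with different $p$ are orthogonal. Put
\[
h=\int dx,\qquad s=\delta(1).
\]
Formula \eqref{tr0} with $n=k=0$ says that $\kappa h=1$. Hence $h\ne0$
and
\begin{equation}\label{tr}
\tr a=h^{-1}\int a(z)\,\delta(z,gz)\,dg\,dz .
\end{equation}
Define $\zeta,\eta\in R_1$ by $\zeta(g)=\int\delta(x,gxg^{-1})\,dx$ and
$\eta(g)=\int\varepsilon(u,gu)\,du$. Taking $a=1$ in \eqref{tr}, we get
\begin{equation}\label{dim}
\dim R_{n,k}=h^{-1}\int\zeta^n\eta^k\,dg\le C^{\,n+k+1}
\end{equation}
for some constant $C$, because $R_1$ is finite-dimensional.

\begin{lemma}\label{sphere}
The number $s$ is not zero.
\end{lemma}

\begin{proof}
Fix $r$ and let $M=\bigoplus_{0\le i,j\le r}M_{ij}$, where
$M_{ij}=R_{i+j}$. Write elements of $M_{ij}$ as kernels $a(x,y)$, with
$x$ an $i$-tuple and $y$ a $j$-tuple of group variables. The composition
$(a\circ b)(x,x')=\int a(x,y)b(y,x')\,dy$ makes $M$ an associative
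algebra of block matrices. Its unit is the sum of the idempotents
$1_i=\delta(x,y)\in M_{ii}$. Put $\Tr a=\int a(x,x)\,dx$ on the diagonal
blocks and $\Tr=0$ on the others. The form $\Tr(a\circ b)$ is
nondegenerate.

\smallskip
(1) \textit{A nilpotent $a\in M_{ii}$ has $\Tr a=0$} (cf.\ \cite{EP,W}).
Otherwise replace $a$ by its highest power with nonzero trace. Then
$\Tr a\ne0$, while all higher powers have trace zero. For a permutation
$\pi\in S_m$ consider the elements
\[
a_\pi=\prod_{j=1}^m a(x^j,y^{\pi(j)}),\qquad
\delta_\pi=\prod_{j=1}^m\delta(x^j,y^{\pi(j)})
\]
of $R_{2im}$. The integral $\int a_\pi\delta_{\pi'}$ is the product of
the numbers $\Tr(a^{\circ\ell})$ over the cycles of $\pi'^{-1}\pi$, where
$\ell$ is the length of the cycle. It is nonzero exactly when $\pi=\pi'$.
Hence $\dim R_{2im}\ge m!$ for all $m$, contrary to \eqref{dim}.

\smallskip
(2) \textit{The matrix $(\dim R_{i+j})_{i,j\le r}$ is positive
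semidefinite.} If $a$ is in the radical of $M$, then each
$1_i\circ a\circ1_i$ is nilpotent, so $\Tr a=0$. The radical is an ideal,
so it lies in the kernel of the form and is zero. Thus $M$ is a sum of
matrix algebras $M^\mu$. If $1_i$ has rank $r_{i\mu}$ in $M^\mu$, then
$\dim M_{ij}=\sum_\mu r_{i\mu}r_{j\mu}$. This is a Gram matrix.

\smallskip
(3) \textit{The element $\zeta$ is invertible in $R_1$.} For a real
polynomial $Q(Z)$ put $L(Q)=h^{-1}\int Q(\zeta)\,dg$. By \eqref{dim},
$L(Z^n)=\dim R_n$. By (2), the real bilinear form $L(QQ')$ is positive
semidefinite. Since $\delta(x,gxg^{-1})=\delta(g,xgx^{-1})$, formula
\eqref{tr} on $R_1$ gives $L(ZQ)=\tr Q(\zeta)$. Choose $Q$ with $Q(0)=1$
that vanishes at all nonzero eigenvalues of multiplication by $\zeta$.
Then
\[
L\bigl((ZQ)^2\bigr)=\tr\bigl(\zeta\,Q(\zeta)^2\bigr)=0 .
\]
By the Cauchy-Schwarz inequality, $\tr Q(\zeta)=L(ZQ\cdot1)=0$. But
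$\tr Q(\zeta)$ is the algebraic multiplicity of the eigenvalue $0$.

\smallskip
The substitution $g=1$ is a unital homomorphism $R_1\to\CC$, and it takes
$\zeta$ to $sh$. Hence $s\neq0$.
\end{proof}

\subsection{Reconstruction of the group and its action}\label{recon}

Replace $\delta(w)$ by $s^{-1}\delta(w)$, and replace $dx$ by $s\,dx$ for
every group variable. Thus $h$ is replaced by $sh$. The rules of
calculation, \eqref{tr} and \eqref{dim} remain valid. Now $\delta(1)=1$,
so $\delta(w)$ and $\varepsilon(t,t')$ are idempotents by move (2). A
diagram with $n$ group variables and $r$ factors $\delta(w)$ has
$\eu(E)=1-n+r$. Therefore, in the new normalization,
\begin{equation}\label{value}
\langle p\Gamma\rangle=s^{\eu(E)}\,h^{-1}\int\Gamma .
\end{equation}
The next proof follows the usual way of splitting a separable algebra by
tuples of distinct points, as in \cite{De}.

\begin{lemma}\label{functions}
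There are a finite group $N$ of order $h$, a finite $N$-set $X$, and
algebra isomorphisms $a\mapsto\hat a$ from $R_{n,k}$ onto the algebras of
$N$-invariant functions on $N^n\times X^k$. They commute with
substitutions, take $\delta$ and $\varepsilon$ to Kronecker symbols, and
take integrals to sums.
\end{lemma}

\begin{proof}
Consider the idempotents
\[
I_m=\prod_{i<j\le m}\bigl(1-\delta(x_i,x_j)\bigr)\in R_m,\qquad
J_l=\prod_{i<j\le l}\bigl(1-\varepsilon(u_i,u_j)\bigr)\in R_{0,l}.
\]
Suppose that all $I_m$ are nonzero. For a partition of $\{1,\dots,m\}$,
multiply $\delta(x_i,x_j)$ over the pairs within a block and
$1-\delta(x_i,x_j)$ over the other pairs. These idempotents are
orthogonal. They are nonzero, since identifying the variables of each
block gives one of the $I_j$. The number of partitions grows faster than
any exponential, contrary to \eqref{dim}. So there is a largest $m$ with
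$I_m\ne0$. Likewise there is a largest $l\ge0$ with $J_l\ne0$.

By move (2), $\delta(y,x_i)\delta(y,x_{i'})I_j=0$ for distinct
$i,i'\le j$. Hence
\[
I_{j+1}(x,y)=I_j(x)\Bigl(1-\sum_{i\le j}\delta(y,x_i)\Bigr),\qquad
\int I_{j+1}\,dy=(h-j)I_j .
\]
Taking $j=m$ gives $h=m$, and then $\int I_m=m!$. In the same way
$\int J_l=l!$. So $I=I_m(x)J_l(u)$ is a nonzero idempotent of $R_{m,l}$.
Since $I_{m+1}=0$ and $J_{l+1}=0$, every word $w$ and every term $t$,
possibly involving further variables, satisfy
\begin{equation}\label{list}
I\sum_{i=1}^m\delta(w,x_i)=I,\qquad I\sum_{j=1}^l\varepsilon(t,u_j)=I .
\end{equation}

Choose an algebra homomorphism $\theta:R_{m,l}\to\CC$ with $\theta(I)=1$.
It takes idempotents to $0$ or $1$. By moves (1) and (2), the words $w$
in $x_1,\dots,x_m$ with $\theta(\delta(w))=1$ form a normal subgroup of
the free group. Let $N$ be the quotient. By the same moves,
$\theta(\varepsilon(t,t'))=1$ is an equivalence relation on terms in the
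variables $x_i,u_j$, and $N$ acts on the set $X$ of its classes. By
\eqref{list}, $x_1,\dots,x_m$ list the elements of $N$ and
$u_1,\dots,u_l$ list those of $X$, without repetition.

For $a\in R_{n,k}$ put $\hat a(\w)=\theta(a(\w))$. By move (2) this is a
function on $N^n\times X^k$, and by move (1) it is invariant. The map
$a\mapsto\hat a$ respects products and substitutions, and it takes
$\delta,\varepsilon$ to Kronecker symbols. By \eqref{list},
\[
I\int a(y,\w)\,dy=\sum_iI\int\delta(y,x_i)\,a(y,\w)\,dy
=I\sum_ia(x_i,\w).
\]
Applying $\theta$, we see that integration over a group variable becomes
summation over $N$. The same argument applies to point variables.

In particular $\int ab\,dz=\sum\hat a\hat b$, so the map is injective by
nondegeneracy. Formula \eqref{dim} now says that $\dim R_{n,k}$ is the
average number of fixed points of an element of $N$ on $N^n\times X^k$.
This is the number of orbits, so the map is onto.
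\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We use the description of coverings in the proof of Lemma \ref{bundles}.
Classes of coverings of $\sigma_{n,k}$ are the $N$-orbits on
$N^n\times X^k$. A covering of the complex of a diagram $\Gamma$,
trivialized at the vertex of $P$, is an assignment of elements of $N$ and
$X$ to the variables that satisfies the equations expressed by the
factors $\delta$ and $\varepsilon$. So the value of $\HH^{N:X}$ on
$\Gamma$, with the vectors $\hat a$, is $|N|^{-1}$ times the sum of the
product of the factors over all assignments. By Lemma \ref{functions} it
equals $h^{-1}\int\Gamma$.

Now sum \eqref{value} over all primitive idempotents $p$. We obtain (c)
on all connected complexes with links $\sigma_{n,k}$. There is one
summand for each $p$, and its scale $\lambda$ is the corresponding number
$s$.

For any other link $\sigma$, choose a homotopy equivalence
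$\sigma_{n,k}\to\sigma$ relative to the ends. Its mapping cylinder, with
collars added, is a bordered complex with two marked points. In any
homotopy theory it defines a linear map $R_{n,k}\to B_\sigma$. By
$3^\circ$ and $5^\circ$, a homotopy inverse defines the inverse map.
Gluing these cylinders to all links expresses every correlator through
one with links $\sigma_{n,k}$, in the same way in both theories. So the
isomorphism extends to all connected bordered complexes, and by $4^\circ$
to all of them.

It remains to prove uniqueness. For a sum as in (c), the primitive
idempotents of $R_0$ correspond to the summands, and $s=\lambda_i$. Every
homomorphism $\theta$ with $\theta(I)=1$ is evaluation at a tuple listing
$N_i$ and $X_i$. So the construction returns $(\lambda_i,N_i,X_i)$.
\end{proof}

\subsection{A non-semisimple theory}

\begin{theorem}\label{kummer}
There is a homotopy theory with $R_0\cong\CC[Z]/(Z^2)$. It is not a sum
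of rescaled Hurwitz theories.
\end{theorem}

The construction is suggested by Rozansky-Witten theory \cite{RW}, with
target the quotient of an abelian surface by $\pm1$. The sixteen colors
below stand for the fixed points.

\begin{proof}
For a finitely generated abelian group $H$, let $\Lambda(H)$ be the
exterior algebra of $\mathrm{Hom}(H,\CC^2)$. A basis of $H/\tors H$ gives
generators $\xi_1,\xi'_1,\dots,\xi_r,\xi'_r$. The element
$\delta_H=|\tors H|^2\,\xi_1\xi_1'\cdots\xi_r\xi'_r$ does not depend on
the basis. Let $\int_H$ be the linear form on $\Lambda(H)$ that vanishes
in lower degrees and takes $\delta_H$ to $1$. For a homomorphism
$d:H\to H'$ we have
\begin{align}
\int_H(d^*\delta_{H'})\,b&=|\coker d|^{2}\int_{\ker d}b,\label{ber1}\\
\int_Hd^*b'&=|\ker d|^{-2}\int_{H'}b'\qquad\text{if $d$ is onto.}
\label{ber2}
\end{align}
Here and below $|C|^{\pm2}$ means $0$ for an infinite group $C$. Formula
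\eqref{ber2} is immediate. For \eqref{ber1}, factor $d$ through its
image. An inclusion of finite index $j$ multiplies $\delta$ by $j^2$, and
one of infinite index annihilates it. If $d$ is onto, the image of
$\ker d$ in the kernel of $H/\tors H\to H'/\tors H'$ has index
$|\tors H'|\,|\tors\ker d|/|\tors H|$, which gives \eqref{ber1} in this
case.

A \textit{field} $\varphi$ on a polyhedron $P$ is a local system $L$ of
infinite cyclic groups, together with one of $16$ colors on each
connected component where $L$ is nontrivial. Restriction to a
subpolyhedron keeps the color wherever $L$ remains nontrivial. The
automorphisms of a field are the signs $\pm1$ on the components. Put
$H(P)=H^0(P;L)\oplus H^1(P;L)$.

Set $B_\sigma=0$ if $\sigma$ has ends, and $\Phi_\Omega=0$ if
$D\ne\emptyset$. Otherwise put
\[
B_\sigma=\bigoplus_{[\varphi]\text{ on }\sigma}\Lambda^{\rm even}(H(\sigma)),
\qquad
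\Phi_\Omega(\otimes b_q)=\sum_{[\varphi]\text{ on }E}
\frac{|H^2(E;L)|^2}{|\Aut\varphi|}\int_{H(E)}\prod_qb_q .
\]
In the integral, $b_q$ stands for the pullback of its component at
$\varphi|_{\sigma_q}$. This is well defined because $-1$ acts trivially
on even elements. Axioms $1^\circ$, $4^\circ$ and $5^\circ$ are clear.
The form on $B_\sigma$ is the orthogonal sum of the forms
$\frac12\int bb'$, which proves $2^\circ$. On each summand
$\sum b_i\otimes b^i$ is the sum of the pullbacks of $\delta_{H(\sigma)}$
by the difference and the sum maps $H(\sigma)^2\to H(\sigma)$.

Consequently the right side of $3^\circ$ is a weighted sum over fields on
$E_\#$ with an isomorphism of their restrictions to $\sigma_\pm$. Apart
from colors, such data are local systems $L$ on $E$. As in Lemma
\ref{cut}, each $L$ gets the weight $1/|\Aut L|$. Fix $L$, and let
$d=d_0\oplus d_1:H(E_\#)\to H(\sigma)$ be the difference of the two
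restrictions. The Mayer-Vietoris sequence with coefficients in $L$ gives
$H^0(E)=\ker d_0$ and exact sequences
\begin{gather*}
0\to\coker d_0\to H^1(E)\to\ker d_1\to0,\\
0\to\coker d_1\to H^2(E)\to H^2(E_\#)\to0 .
\end{gather*}
Write $J=|H^2(E)|^2\int_{\ker d}\prod b_q$. By \eqref{ber1}, a coloring
of $E_\#$ that agrees on $\sigma_\pm$ contributes $|\coker d_0|^2J$ to
the right side. By \eqref{ber2}, a coloring of $E$ contributes
$|\coker d_0|^{-2}J$ to the left side. We may assume that $E$ is
connected. There are three cases.
\begin{itemize}
\item $L$ is nontrivial on $\sigma$, or $\sigma$ separates and $L$ is
trivial on at least one side. Then $d_0$ is onto and the colorings
correspond bijectively.
\item $E_\#$ is connected, and $L$ is trivial on $E_\#$ but not on $E$.
Then $|\coker d_0|=2$. One coloring of $E_\#$ corresponds to $16$
colorings of $E$, and $4J=16\cdot J/4$.
\item In all other cases $\coker d_0\cong\mathbb Z$, and both sides
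vanish.
\end{itemize}
This proves $3^\circ$. Finally,
$R_0=\Lambda^{\rm even}(\mathbb Z)\cong\CC[Z]/(Z^2)$.
\end{proof}

\section{Formula for Hurwitz numbers of $G$-coverings of seamed surfaces}
\label{s5}

\subsection{Operators associated with local invariants}

We return to coverings that may be singular along every seam. Let
$\Omega$ be any seamed surface in the sense of \cite{AN3}. It is glued
from connected compact surfaces $F$, its \textit{sheets}, whose boundary
contours are mapped onto a graph $\Delta$. A contour may pass through an
edge many times and in both directions. The preimages of the edges and
vertices of $\Delta$ are called \textit{sides} and \textit{corners}. We
write $F(i)$ for the sheet containing a side, corner or contour $i$.

Fix a subgroup $K_F$ for each sheet and consider the coverings with fiber
$G/K_F$ over $F$. Put $N_F=N_G(K_F)/K_F$. A local invariant at a marked
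point $p$ inside $F$ is a conjugacy class $\alpha_p\subset N_F$.

For an edge $e$, consider families of $G$-maps $G/K_{F(i)}\to O$, one for
each side $i$ over $e$, into a common transitive $G$-set $O$. Let $X_e$
be the set of such families up to isomorphism of $O$. Explicitly,
\[
X_e=\coprod_{S}\Bigl(\prod_{i\text{ over }e}(G/S)^{K_{F(i)}}\Bigr)
\Big/N_G(S),
\]
where $S$ runs over the subgroups of $G$ up to conjugacy and the
superscript denotes fixed points. Each side $i$ over $e$ gives an action
of $N_{F(i)}$ on $X_e$, in which $n$ precomposes the $i$-th map with
$n^{-1}$. These actions commute.

The link of a vertex $v$ has the half-edges at $v$ as its vertices and
the corners at $v$ as its edges. By Lemma \ref{cells}, a local invariant
$\beta_v$ is an orbit of the product of the groups $N_{F(c)}$, over the
corners $c$ at $v$, on the product of the sets $X_e$, over the half-edges
at $v$.

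Orient the edges and let $W$ be the vector space with basis $\prod_eX_e$.
Given basis elements $\xi,\xi'$, put $\xi_e$ on the initial half and
$\xi'_e$ on the terminal half of each edge $e$. Define an operator
$V_\beta$ on $W$ by $(V_\beta)_{\xi',\xi}=1$ if this gives an element of
$\beta_v$ at every vertex $v$, and $(V_\beta)_{\xi',\xi}=0$ otherwise.

Orient the orientable sheets, and give their contours and interior marked
points the induced orientations. On the other sheets orient contours and
marked points arbitrarily. On each contour $j$ choose one side, and let
$\rho_j$ be the corresponding action of $N_{F(j)}$ on $W$. Put
$\epsilon_j=1$ if this side runs along its edge in the positive
direction, and $\epsilon_j=-1$ otherwise. For an irreducible character
$\chi$ of $N_{F(j)}$ put
\[
\Pi_j(\chi)=\frac1{|N_{F(j)}|}\sum_{g\in N_{F(j)}}
\chi(g^{\epsilon_j})\,\rho_j(g).
\]
This is an isotypic projector divided by $\chi(1)$.

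\subsection{Formula for Hurwitz numbers}

Let $k_F$ be the number of cross-caps of $F$, with $k_F=0$ if $F$ is
orientable. Let $\nu(\chi)$ be the Frobenius-Schur indicator. With the
convention $0^0=1$, put
\[
\omega_F(\chi)=\nu(\chi)^{k_F}\Bigl(\frac{\chi(1)}{|N_F|}\Bigr)^{\eu(F)}
\prod_{p\in F}\frac{|\alpha_p|\,\chi(\alpha_p)}{\chi(1)} .
\]

\begin{theorem}\label{formula}
For every seamed surface $\Omega$, the Hurwitz number of coverings with
fibers $G/K_F$ and local invariants $\alpha_p$, $\beta_v$ equals
\[
\sum_{(\chi_F)}\ \prod_F\omega_F(\chi_F)\cdot
\tr_W\Bigl(V_\beta\prod_j\Pi_j(\chi_{F(j)})\Bigr).
\]
The sum is over all choices of an irreducible character $\chi_F$ of $N_F$
for each sheet.
\end{theorem}

\begin{proof}
Cut each sheet along curves parallel to its contours. The exterior falls
into smaller copies of the sheets and a part $U$ near $\Delta$.

Take a covering of $U$. On each contour $j$, trivialize the fiber at one
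corner and transport the trivialization along all sides except the chosen
one. The covering is then described, with no automorphisms left, by the
monodromies $g_j\in N_{F(j)}$ and an element $\xi\in\prod X_e$ read on
the initial half-edges. On the terminal half-edges we read
$\prod_j\rho_j(g_j^{\epsilon_j})\,\xi$. So, for given $(g_j)$, the number
of $\xi$ with local invariants $\beta_v$ is
\[
\Theta(g)=\tr_W\Bigl(V_\beta\prod_j\rho_j(g_j^{-\epsilon_j})\Bigr).
\]
There are $\prod_j|N_{F(j)}|$ choices of trivialization.

For a closed surface $F$, the classical formula of Frobenius and Schur
says that the weighted number of $N_F$-coverings with monodromy classes
$\alpha_p$ is $\sum_\chi\omega_F(\chi)$; see \cite{J}. Apply it to a
sheet whose contours are capped by discs with monodromies $g_j^{-1}$, and
multiply by the orders of the centralizers of the $g_j$. We find that the
coverings of $F$ identified on the boundary with the given ones have
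total weight
\[
Z_F(g)=\sum_\chi\omega_F(\chi)\prod_{j:\,F(j)=F}\chi(g_j^{-1}).
\]
By Lemma \ref{cut}, the Hurwitz number is
$\prod_j|N_{F(j)}|^{-1}\sum_g\Theta(g)\prod_FZ_F(g)$. Summation over
$g_j$ produces the operator $\Pi_j(\chi_{F(j)})$.
\end{proof}

\begin{example}
Let $\Omega$ be a connected surface. Each edge has one side, and $X_e$ is
the set $X$ of all subgroups containing $K$. Orient the edges along the
contours. The trace becomes
$\prod_j\tr_{\CC[X]}\bigl(\Pi_j(\chi)V_{\beta^j_1}\cdots
V_{\beta^j_{m_j}}\bigr)$, where $V_{\beta^j_i}$ is the indicator matrix
of the orbit $\beta^j_i\subset X\times X$ at the $i$-th point of the
$j$-th contour. This is the formula of \cite{AN3}, in the form given in
\cite{LN}, expanded in characters.
\end{example}

\end{document}
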